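# Exact Speeds and a Selection Theorem for Fronts in Superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** After a quench to zero applied field, the superconducting phase advances behind a planar front which carries trapped magnetic flux. We prove that the time-dependent Ginzburg-Landau equations select a unique speed for this front at every flux, Ginzburg-Landau parameter, and conductivity. The linear marginal stability speed is exact up to a critical flux and too small beyond it. We derive closed-form upper and lower bounds on the speed and on the critical flux. At the self-dual point the bounds coincide, giving the speed *exactly for every flux*. At large flux a sum rule proves the formula previously obtained by matched asymptotics.

---

When a stable state invades an unstable one, the equations of motion often admit fronts with many speeds, and one must decide which is realized [1]. The model case is *Fisher's equation*,

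$$\partial_tu=\partial_x^2u+u-u^3, \tag{1}$$

for which localized data spread at the speed 2 given by linearizing the leading edge [2]. The *marginal stability hypothesis* (MSH) extends this prescription to other equations, but it can fail, and the selected front is then expected to be one with a steep leading edge [1,3]. The two cases are called *pulled* and *pushed*. For coupled equations it is usually hard to locate the boundary between them, and a pushed speed is seldom known exactly.

Di Bartolo and Dorsey [4] posed this problem for a superconductor expelling flux after a quench. They found numerically that a unique speed is selected, close to the MSH value at small flux. They also derived a formal expansion at large flux and an exact front at one isolated set of parameters. Later variational work [5] treated only the two cases which reduce to a scalar equation. The closest rigorous results known to us concern other systems. These are minimal speeds and uniqueness of fronts in the Belousov-Zhabotinsky model, which also has a line of equilibria [6], and the pulled-pushed threshold for Lotka-Volterra competition [7,8]. In this paper we solve the planar selection problem of Ref. [4] for all parameters, and extend its isolated exact solution to arbitrary flux.

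In the units of Ref. [4] the time-dependent Ginzburg-Landau (TDGL) equations are

$$\partial_tf=d\,\partial_x^2f+g(f,q),\qquad \sigma\,\partial_tq=\partial_x^2q-f^2q, \tag{2}$$

with $g(f,q)=f(1-f^2-q^2)$ and $d=1/\kappa^2$. Here $f$ is the magnitude of the order parameter, $q$ the vector potential, $\kappa>0$ the Ginzburg-Landau parameter, and $\sigma>0$ the normal conductivity. The trapped flux is $Q_\infty=q(+\infty)>0$. We take continuous initial data with $0\le f\le1$ and $0\le q\le Q_\infty$. They tend to $(1,0)$ as $x\to-\infty$, and to $(0,Q_\infty)$ faster than any exponential as $x\to+\infty$.

The MSH speed is $c'=(2/\kappa)\sqrt{1-Q_\infty^2}$ for $Q_\infty\le1$, and we set $c'=0$ for $Q_\infty>1$. For $m>0$ define

$$c_m=\begin{cases}c', & Q_\infty^2\le 1-m/2,\\[4pt] \dfrac{m}{\kappa\sqrt{Q_\infty^2+m-1}}, & Q_\infty^2> 1-m/2,\end{cases} \tag{3}$$

and let $m_-$ and $m_+$ be the smallest and largest of the three numbers $1$, $1/(2\sigma)$, and $\kappa^2/\sigma$. We will prove the following.

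**(A)** There is a speed $c^*\in(0,2/\kappa)$, independent of the initial data and strictly decreasing in $Q_\infty$, with this property. For each $\eta>0$, as $t\to\infty$, $(f,q)\to(1,0)$ uniformly in $x\le(c^*-\eta)t$, and $(f,q)\to(0,Q_\infty)$ uniformly in $x\ge(c^*+\eta)t$. It is the least speed of a monotone front, and the only one if $Q_\infty>1$. If $c^*>c'$, the solution converges uniformly to a single translate of the front.

**(B)** There is a critical flux $Q_c\in(0,1)$ such that $c^*=c'$ for $Q_\infty\le Q_c$ and $c^*>c'$ for $Q_\infty>Q_c$.

**(C)** For all parameters,

$$c_{m_-}\le c^*\le c_{m_+},\qquad 1-\tfrac12m_+\le Q_c^2\le1-\tfrac12m_-. \tag{4}$$

At the *self-dual point* $\kappa^2=\sigma=1/2$ we have $m_\pm=1$, so that $Q_c=1/\sqrt2$ and

$$c^*=\begin{cases}2\sqrt{2(1-Q_\infty^2)}, & Q_\infty\le1/\sqrt2,\\[2pt] \sqrt2/Q_\infty, & Q_\infty\ge1/\sqrt2.\end{cases} \tag{5}$$

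**(D)** As $Q_\infty\to\infty$, $1/c^*=\sqrt2\,\sigma Q_\infty+\beta+o(1)$, where $\beta$ is the kinetic coefficient of Ref. [4].

We start with traveling waves $f=F(X)$, $q=Q(X)$, where $X=x-ct$ and $c>0$. They satisfy

$$N_1\equiv dF''+cF'+g(F,Q)=0,\qquad N_2\equiv Q''+\sigma cQ'-F^2Q=0. \tag{6}$$

By a *front* we mean a monotone solution joining $(1,0)$ to $(0,Q_\infty)$. Uniqueness for linear differential equations gives $F,Q>0$. The identity

$$(e^{\sigma cX}Q')'=e^{\sigma cX}F^2Q \tag{7}$$

then gives $Q'>0$. Also $F'<0$, because a zero of $F'$ would be a maximum of $F'$ at which $dF'''=2FQQ'>0$. The local decay rate $p=-F'/F$ obeys

$$dp'=dp^2-cp+1-F^2-Q^2. \tag{8}$$

At the leading edge the right side approaches $P(p)=dp^2-cp+1-Q_\infty^2$, whose roots we call $\lambda_-(c)\le\lambda_+(c)$. Since $p$ can neither blow up nor become negative, the roots must be real. Thus $c\ge c'$ and $\limsup_{X\to\infty}p\le\lambda_+$. We call a profile *steep* if $p\to\lambda_+$. When $Q_\infty>1$ we have $\lambda_-<0$, and every front is steep.

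Equation (7) controls the other tail. For a front it gives $Q'\ge Ce^{-\sigma cX}$ and $Q'\ge CF^2$ at large $X$, with some $C>0$. Hence $Q_\infty-Q\ge Ce^{-sX}$ for every $s>\min(\sigma c,2\lambda_+)$. For a steep monotone profile with $N_2\le0$, it shows instead that $Q'$ and $Q_\infty-Q$ are $O(e^{-sX})$ for every $s<\min(\sigma c,2\lambda_+)$.

Our main tool is comparison. We say that $(f_1,q_1)$ lies *below* $(f_2,q_2)$ if $f_1\le f_2$ and $q_1\ge q_2$. For nonnegative fields $g$ decreases with $q$ and $f^2q$ increases with $f$, so the maximum principle shows that Eqs. (2) preserve this ordering. The stability of the superconducting state enters through the inequalities

$$\partial_Fg,\quad(\partial_F-\partial_Q)g,\quad(\partial_F-\partial_Q)(F^2Q)\ \le-\tfrac12\qquad(F\ge0.9,\ 0\le Q\le0.1). \tag{9}$$

A *barrier* is a continuous, piecewise smooth, monotone pair with $F$ going from 1 to 0 and $Q(-\infty)=0$. An *upper barrier* has $F>0$, $Q<Q_\infty$, and $N_1\le0\le N_2$. A *lower barrier* has $Q(+\infty)=Q_\infty$ and $N_1\ge0\ge N_2$. Kinks contribute delta functions to these inequalities.

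The sliding method [9] gives the following principle. *Let $(F_1,Q_1)$ be a lower barrier with speed $c_1$ and $(F_2,Q_2)$ an upper barrier with speed $c_2$. If every translate of the first satisfies $F_1<F_2$ and $Q_1>Q_2$ at large $X$, then $c_1<c_2$.*

To prove it, suppose $c_1\ge c_2$. By monotonicity both are then barriers for $c=c_1$. Choose $R$ so that $(F_2,Q_2)$ is in the region (9) for $X\le-R$. Ordering at $X=-R$ implies ordering for all $X\le-R$. Otherwise $\max(F_1-F_2,Q_2-Q_1)$ would have a positive maximum at some $X<-R$. There (9) gives $g(F_1,Q_1)<g(F_2,Q_2)$ if the first difference is maximal, and $F_1^2Q_1<F_2^2Q_2$ if the second is. In either case the barrier inequalities exclude a maximum.

Now move the lower barrier so far to the left that it is strictly below the upper one on $[-R,\infty)$, and slide it to the right. It must eventually make contact on this half-line, and the tail condition places the first contact at finite $X$. At that moment the ordering holds on the whole line. By the strong maximum principle the difference which vanishes at the contact vanishes identically. This contradicts the tail condition and proves the principle.

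To construct the selected front, we first solve Eqs. (6) on $[0,L]$ with end values $(1,0)$ and $(0,Q_\infty)$. Take $M$ large and, starting from the constant $(1,0)$, iterate

$$(M-d\partial^2-c\partial)F_{k+1}=MF_k+g(F_k,Q_k),\qquad(M-\partial^2-\sigma c\partial)Q_{k+1}=(M-F_k^2)Q_k$$

with these end values. By the maximum principle the iterates stay in $[0,1]\times[0,Q_\infty]$, are monotone in $X$, and decrease in our ordering. They therefore converge to a monotone solution.

Consider any sequence of such monotone solutions on intervals whose lengths are infinite or tend to infinity, with speeds tending to some $c>0$. Translate them so that $F_n(0)=1/2$. Their derivatives are bounded, so a subsequence converges locally to a monotone solution on a line or half-line. Finite ends keep their values. At $-\infty$ the limit must be $(1,0)$, and at $+\infty$ it must be $(0,\tilde Q)$ with $\tilde Q\le Q_\infty$.

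The essential point is that *no flux is lost*, meaning $\tilde Q=Q_\infty$. If this failed, we could choose $[Q_a,Q_b]\subset(\tilde Q,Q_\infty)$ not containing 1. The intervals $I_n$ on which $Q_a\le Q_n\le Q_b$ recede to $+\infty$, so $F_n\to0$ uniformly on them. So does $Q_n'$, because $Q_n''+\sigma c_nQ_n'\le Q_\infty F_n^2$. Multiplying the first of Eqs. (6) by $F_n$ and integrating by parts gives

$$\int_{I_n}F_n^2(1-F_n^2-Q_n^2)\,dX=O(\sup_{I_n}F_n)\to0.$$

The bracket has one sign and stays away from zero, so $\int_{I_n}F_n^2\to0$. Integrating the second equation over $I_n$ now yields $\sigma c(Q_b-Q_a)=0$, a contradiction.

Thus for every $c>0$ there is at least one of the following:

- a front;
- a *type L* solution, defined on $(-\infty,0]$ and reaching $(0,Q_\infty)$ at $X=0$;
- a *type U* solution, defined on $[0,\infty)$ and starting from $(1,0)$ at $X=0$.

Continued by constants, type L solutions are lower barriers and type U solutions are upper barriers. Let $S$ be the set of speeds of type L solutions. By the sliding principle, each element of $S$ is smaller than the speed of any upper barrier. The pair $F=\min(1,e^{-\kappa X})$, $Q=0$ is an upper barrier with speed $2/\kappa$, so $S$ is bounded.

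To see that $S$ is not empty, use

$$E=dF'^2+Q'^2-F^2Q^2-\tfrac12(1-F^2)^2,\qquad E'=-2c\,(F'^2+\sigma Q'^2). \tag{10}$$

Along a front or a type U solution, $E$ falls from a nonnegative value to $-1/2$. Hence $1/4\le c\,(\sup|F'|+\sigma Q_\infty\sup Q')$. The derivatives are bounded uniformly for $c\le1$, so all small speeds belong to $S$.

Define $c^*=\sup S$. Letting $c\downarrow c^*$ through fronts or type U solutions produces an upper barrier with speed $c^*$, so $c^*\notin S$. Letting $c_n\uparrow c^*$ through $S$ then produces a limit which cannot be of type L, and so is a front with speed $c^*$.

This front is steep if $c^*>c'$. Indeed, fix a positive $\lambda\in(\lambda_-,\lambda_+)$. Beyond some $X_0$, and for large $n$, Eq. (8) gives $p_n'<0$ wherever $p_n=\lambda$. But $p_n$ is unbounded at the right end of a type L solution, so $p_n\ge\lambda$ beyond $X_0$. Now let $n\to\infty$ and then $\lambda\to\lambda_+$.

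We obtain two rules for estimating the speed:

(i) *Every upper barrier has $c\ge c^*$.*

(ii) *Every smooth, steep lower barrier has $c\le c^*$.*

The first follows from the definition of $c^*$. For the second, suppose $c>c^*$. Then $\lambda_+(c)>\lambda_+(c^*)$, and the tail estimates above let us slide the barrier against the front with speed $c^*$. This gives $c<c^*$, a contradiction.

It follows that $c^*$ is the minimal front speed and that every steep front has speed $c^*$. In particular the speed is unique for $Q_\infty>1$.

The same argument shows that more flux means a lower speed. Let $0\le Q_1<Q_2$ be two fluxes; for $Q_1=0$ use the barrier with speed $c^*(0)\equiv2/\kappa$ in place of a front. If $c^*(Q_2)\ge c^*(Q_1)$, then $c^*(Q_2)>c'(Q_2)$. The second front is then steep and decays faster than the first, and sliding gives $c^*(Q_2)<c^*(Q_1)$, a contradiction. This includes the bound $2/\kappa$ conjectured in Ref. [4].

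Next we show that the dynamics selects $c^*$, adapting the comparison functions of Refs. [10,11]. Let $(F,Q)$ be the front just constructed or a type L solution. With $\epsilon=\delta e^{-\nu t}$ and $Y=x-ct-b\mp K\delta(1-e^{-\nu t})$, put

$$f^\pm=\max\{F(Y)\pm\epsilon\psi_1(Y),0\},\qquad q^\pm=\max\{Q(Y)\mp\epsilon\psi_2(Y),0\}. \tag{11}$$

The weights $\psi_i$ are smooth, nonincreasing, and equal to 1 for $Y\le-R$. Here $R>1$ is so large that $F\ge0.95$ and $Q\le0.05$ on this half-line. We use two choices:

- *Cutoff weights* vanish for $Y\ge1-R$.
- *Exponential weights*, used only for the front with $c^*>c'$, are positive, with $\psi_1=e^{-\lambda Y}$ and $\psi_2=e^{-sY}$ at large $Y$. We require $\max(\lambda_-,0)<\lambda<\lambda_+$ and $0<s<\min(\sigma c,2\lambda)$.

Let $\Delta_1$ and $\Delta_2$ be the changes in $g$ and in $f^2q$ on passing from $(F,Q)$ to $(f^\pm,q^\pm)$, divided by $\pm\epsilon$. Substitution shows that (11) is a supersolution $(+)$ or subsolution $(-)$ of Eqs. (2) if

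$$\begin{aligned}d\psi_1''+c\psi_1'+\nu\psi_1+\Delta_1&\le-K\nu\,(F'\pm\epsilon\psi_1'),\\ \psi_2''+\sigma c\psi_2'+\sigma\nu\psi_2+\Delta_2&\le\sigma K\nu\,(Q'\mp\epsilon\psi_2'),\end{aligned} \tag{12}$$

each wherever the corresponding component is positive.

For $Y\le-R$ and $\delta\le0.05$, Eq. (9) gives $\Delta_i\le-1/2$, so (12) holds for small $\nu$. For $Y\ge1-R$ it is immediate with cutoff weights. With exponential weights, the left sides at large $Y$ are

$$[P(\lambda)+\nu+o(1)]\,\psi_1\qquad\text{and}\qquad[s^2-\sigma cs+\sigma\nu+o(1)]\,\psi_2,$$

because $F\psi_2=o(\psi_1)$ and $(F+\psi_1)^2=o(\psi_2)$. Both brackets are negative for small $\nu$. On the remaining compact interval $F'<0<Q'$, so (12) holds once $K$ is large. The terms containing $\epsilon\psi_i'$ are then absorbed for all $\delta$ up to some $\delta_0>0$.

The tails of the front are bounded below by exponentials, so for large $b$ the initial data lie below $(f^+,q^+)$. For very negative $b$ they lie above $(f^-,q^-)$, built either from a type L solution with cutoff weights or from the steep front with exponential weights. This is because $f^-$ stays away from 1 and $q^-$ away from 0, while $f^-=0$ and $q^-\ge Q_\infty$ at large $Y$. Since $S$ contains speeds arbitrarily close to $c^*$, comparison proves the spreading statement in (A).

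When $c^*>c'$, a squeezing argument [12] also gives convergence of the profile. Use exponential weights and the frame $X=x-c^*t$. Let $D_\pm(b,t)$ be the least $\delta\ge0$ for which the solution lies below $(+)$ or above $(-)$ the pair $(F\pm\delta\psi_1,Q\mp\delta\psi_2)(X-b)$. Restarting (11) at time $t_0$ shows that

$$D_\pm(b,t_0)\le\delta\le\delta_0\quad\Longrightarrow\quad D_\pm(b\pm K\delta,t)\to0\ \text{ as }t\to\infty. \tag{13}$$

Let $b_+$ be the least $b$ with $D_+\to0$, and $b_-$ the greatest $b$ with $D_-\to0$. These exist, and $b_-\le b_+$, because $|F'|/\psi_1$ and $Q'/\psi_2$ are bounded. These ratios also vanish as $|X|\to\infty$.

Suppose $b_-<b_+$. Along some $t_n\to\infty$ the solution converges locally to a solution defined for all times and lying between the two translates. It differs from one of them, say the upper one; the other case is symmetric. By the strong maximum principle it then lies strictly below that translate in both components.

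Choose a compact interval outside which shifting the front by any $\eta\le1$ changes its components by at most $\eta\psi_i/(4K)$. For small $\eta$ the limit lies strictly below the translate $b_+-\eta$ on this interval. Hence $D_+(b_+-\eta,t_n)\le\eta/(2K)$ for large $n$, and (13) gives $b_+\le b_+-\eta/2$. This contradiction shows $b_-=b_+$ and completes the proof of (A).

We can now determine the range of validity of the MSH. Let $Q_1<Q_2<1$ and $r^2=(1-Q_1^2)/(1-Q_2^2)$. From the selected front with flux $Q_2$ form

$$\tilde F=\min\{1,rF(rX)\},\qquad\tilde Q=(Q_1/Q_2)\,Q(rX),\qquad\tilde c=r\,c^*(Q_2).$$

Where $\tilde F<1$ we find $N_2=0$ and $N_1=(Q_1^2-r^2Q_2^2)(1-\tilde Q^2/Q_1^2)\tilde F\le0$. Where $\tilde F=1$ the upper barrier inequalities are immediate. Rule (i) therefore gives $c^*(Q_2)\le c^*(Q_1)\le r\,c^*(Q_2)$. On $0<Q_\infty<1$, then, $c^*$ is continuous and *the ratio $c^*/c'$ is nondecreasing*. Once the MSH fails, it fails for every larger flux.

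The MSH is exact at small flux. Take $Q_\infty\le1/2$, $c=c'$, and $\lambda=\kappa\sqrt{1-Q_\infty^2}$. Put $\mu=\min\{1,\kappa/2,\sigma/(2\kappa)\}$ and $\phi=\min(1,e^{-\mu X})$. Fix $\theta\in(0,\mu/2]$ with $d\theta^2\le\mu^2/2$. Let $Q=Q_\infty(1-\phi)$, and define $F$ by $F(0)=\mu$ and $p=\lambda-\theta\phi$, cutting it off at 1.

For $X>0$ we have $F^2\le\mu^2\phi$ and $\sigma c\ge2\mu$, which gives $N_2\ge0$. Where $F<1$,

$$\frac{N_1}{F}=d\theta^2\phi^2-dp'+Q_\infty^2-Q^2-F^2\le\begin{cases}(d\theta^2-d\theta\mu+2Q_\infty^2)\phi,&X>0,\\ d\theta^2+Q_\infty^2-\mu^2,&X<0.\end{cases}$$

Both expressions are nonpositive when $Q_\infty^2\le\min(\mu^2/2,d\theta\mu/4)$, and the kinks have the required signs. Rule (i) then gives $c^*=c'$. This proves (B), apart from the inequality $Q_c<1$, which will follow from (4).

The explicit results come from a pair of *first-order* equations, a dissipative version of the Bogomol'nyi equations [13]. Given $c\ge c'$ with $c>0$, put $\lambda=\lambda_+(c)$, $m=c\lambda$, $v=Q/Q_\infty$, and $y=1-F^2$, and consider

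$$F'=-\lambda vF,\qquad v'=\sigma c\,(y-v). \tag{14}$$

Since $y'=2\lambda v(1-y)$, the origin of the $(y,v)$ plane is a saddle. One branch of its unstable manifold enters the invariant triangle $0<v<y<1$. There both variables increase, so the orbit ends at $y=v=1$. This orbit is a smooth, monotone, steep profile with flux $Q_\infty$.

Differentiating (14) gives $v''+\sigma cv'=2\sigma mF^2v$ and $F''/F=\lambda^2v^2-\sigma m(y-v)$. The relation $P(\lambda)=0$ reads $d\lambda^2=Q_\infty^2+m-1$. Substituting into Eqs. (6), we find

$$\begin{aligned}N_1&=F\left[\Big(1-\frac{\sigma m}{\kappa^2}\Big)(y-v)+(1-m)\,v(1-v)\right],\\ N_2&=(2\sigma m-1)\,F^2Q.\end{aligned} \tag{15}$$

The profile is therefore an upper barrier if $m\ge m_+$ and a lower barrier if $m\le m_-$.

As $c$ increases from $c'$, the product $m=c\lambda_+(c)$ increases from $\max\{2(1-Q_\infty^2),0\}$ to infinity, and its inverse is the second line of (3). Rule (i) at $c=c_{m_+}$ gives the upper bound on $c^*$ in (4). Rule (ii) at $c=c_{m_-}$ gives the lower bound when $Q_\infty^2>1-m_-/2$; otherwise that bound is just $c^*\ge c'$. The bounds on $Q_c$ follow because $c_m>c'$ exactly when $Q_\infty^2>1-m/2$. This proves (C) and completes (B).

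For example, when $\kappa=\sigma=1$ the MSH is exact for $Q_\infty\le1/\sqrt2$ and fails for $Q_\infty>\sqrt3/2$. At $Q_\infty=2$ the bounds are $1/\sqrt{14}\le c^*\le1/2$, and Ref. [4] reports $0.386$.

At the self-dual point all three coefficients in (15) vanish for $m=1$. We then have an exact front, given by

$$F'=-\frac{FQ}{\sqrt2},\qquad Q'+\frac c2\,Q=\frac{1-F^2}{\sqrt2},\qquad c=\frac{\sqrt2}{Q_\infty}, \tag{16}$$

which is the selected one for all $Q_\infty\ge1/\sqrt2$. At $Q_\infty=1$ it is the solution $F+Q=1$ of Ref. [4]. As $Q_\infty\to\infty$, Eqs. (16) become the equilibrium Bogomol'nyi equations. The dynamic and equilibrium dualities, regarded as distinct in Ref. [4], thus belong to one family.

The structure behind (16) is known in gauge theory, where the self-dual gradient flow preserves one Bogomol'nyi equation [14]. Here that equation is $q=-\sqrt2\,\partial_xw$ with $w=\ln f$, and it reduces Eqs. (2) to $\partial_tw=2\partial_x^2w+1-e^{2w}$. Our result (5) does not assume that the initial data satisfy it.

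There are also elementary fronts away from the self-dual point. With $F=(1+e^{kX})^{-1}$, so that $F'=-kF(1-F)$, substitution into Eqs. (6) verifies the two families

$$\begin{aligned}&k=\tfrac1{\sqrt2},&&Q=Q_\infty(1-F),&&\kappa^2=\frac1{1+Q_\infty^2},&&\sigma=\frac1{3-Q_\infty^2},&&c=\frac{3-Q_\infty^2}{\sqrt2};\\ &k=\tfrac2{\sqrt3},&&Q=Q_\infty\sqrt{1-F},&&\kappa^2=\frac83,&&\sigma=\frac8{9-6Q_\infty^2},&&c=\frac{\sqrt3\,(3-2Q_\infty^2)}4.\end{aligned}$$

They are steep when $dk^2\ge1-Q_\infty^2$. Hence $c=c^*$ for $1/3\le Q_\infty^2<3$ in the first family, and for $1/2\le Q_\infty^2<3/2$ in the second.

Finally we turn to large flux, where a sum rule replaces the matched expansions of Refs. [4,15]. For the selected front let

$$H=\sigma c^*Q_\infty,\qquad A=\int F'^2\,dX,\qquad B=\int F^2Q^2\,dX.$$

The function $J=Q'+\sigma c^*Q$ obeys $J'=F^2Q$ and rises from 0 to $H$. Thus $\int Q'J=Q_\infty H-B$, and $\sigma c^*\int Q'^2=H^2/2-\sigma c^*B$. Integrating (10) gives $c^*(A+\sigma\int Q'^2)=1/4$. With $I=A-\sigma B$ these combine into $2H^2=1-4c^*I$, or

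$$\frac1{c^*}=2I+\sqrt{2\sigma^2Q_\infty^2+4I^2}. \tag{17}$$

This is exact at every flux.

Two pointwise estimates control $I$. First, $W=-F'$ obeys $dW'\le F(1-F^2)$. Multiplying by $W$ and integrating gives $W\le\kappa(1-F^2)/\sqrt2$. Second, $Q^2\le1+dp^2$ everywhere. If this failed at one point, Eq. (8) and the growth of $Q$ would drive $p$ to negative values. Since $Q^2\le Q+\max(Q^2-1,0)$, we obtain

$$0<A\le\frac{\sqrt2\,\kappa}{3},\qquad0<B\le H+dA. \tag{18}$$

By (4), $H$ stays bounded as $Q_\infty\to\infty$. So does $I$, and (17) gives $1/c^*=\sqrt2\,\sigma Q_\infty+2I+O(1/Q_\infty)$.

To find the limit of $I$, normalize $F(0)=1/2$. The pointwise estimates bound $Q(0)$, and $0<Q'\le H$. Along subsequences the fronts therefore converge locally to a monotone solution $(F_0,Q_0)$ of Eqs. (6) with $c=0$. It starts from $(1,0)$ and has $E\equiv0$.

We cannot have $Q_0\equiv0$, since $E=0$ would then force $F_0$ to change sign. As $\int F_0^2Q_0$ is finite, it follows that $F_0\to0$. Then $E=0$, the bound $F_0^2Q_0^2\le F_0^2+dF_0'^2$, and the convexity of $Q_0$ give $Q_0'\to1/\sqrt2$. Chapman, Howison, McLeod, and Ockendon [16] proved that the equilibrium equations have exactly one such transition layer, up to translation. The limit is therefore independent of the subsequence.

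The tails of $A$ and $B$ are uniformly small. The part of $A$ outside $[-R,R]$ is at most $\kappa[1-F(-R)+F(R)]/\sqrt2$. The part of $B$ to the left of $-R$ is at most $HQ(-R)$. On the right, $F^2Q^2\le2dF'^2$ once $Q^2\ge2$. Hence

$$2I\to2\int\left(F_0'^2-\sigma F_0^2Q_0^2\right)dX=2\int\Big[F_0'^2+\sigma Q_0'\Big(Q_0'-\frac1{\sqrt2}\Big)\Big]dX,$$

where we integrated by parts using $Q_0''=F_0^2Q_0$. The last expression is the coefficient $\beta$ of Ref. [4], which proves (D).

In summary, the planar TDGL equations select a unique speed for flux expulsion at all parameter values. The fronts are pulled up to a critical flux and pushed beyond it, and pushed fronts attract all the initial data considered here. A pair of first-order equations bounds both the speed and the critical flux in closed form, and determines them exactly at the self-dual point. For pulled fronts we have established the speed but not the convergence of the profile. We have not addressed the stability of the fronts against transverse perturbations.

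---

[1] W. van Saarloos, Phys. Rep. **386**, 29 (2003).

[2] D. G. Aronson and H. F. Weinberger, Adv. Math. **30**, 33 (1978).

[3] W. van Saarloos, Phys. Rev. A **39**, 6367 (1989).

[4] S. J. Di Bartolo and A. T. Dorsey, Phys. Rev. Lett. **77**, 4442 (1996).

[5] A. de la Cruz de Oña, arXiv:0705.0896; arXiv:0707.0065.

[6] E. Trofimchuk, M. Pinto, and S. Trofimchuk, arXiv:1103.0176, and the earlier work of Murray and of Kanel cited there.

[7] C.-H. Wu, D. Xiao, and M. Zhou, arXiv:2207.03371.

[8] S. Ma, D. Xiao, and M. Zhou, arXiv:2610.16748.

[9] H. Berestycki and L. Nirenberg, Bol. Soc. Bras. Mat. **22**, 1 (1991). For the construction of fronts from finite intervals, see their paper in Ann. Inst. H. Poincaré C **9**, 497 (1992).

[10] P. C. Fife and J. B. McLeod, Arch. Ration. Mech. Anal. **65**, 335 (1977).

[11] F. Rothe, Rocky Mountain J. Math. **11**, 617 (1981).

[12] X. Chen, Adv. Differential Equations **2**, 125 (1997).

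[13] E. B. Bogomol'nyi, Sov. J. Nucl. Phys. **24**, 449 (1976).

[14] M.-C. Hong, Ann. Global Anal. Geom. **20**, 23 (2001). See also S. Venugopalan, arXiv:1201.1933, and J. Zhao, arXiv:2603.24900.

[15] A. T. Dorsey, Ann. Phys. (N.Y.) **233**, 248 (1994); S. J. Chapman, Quart. Appl. Math. **53**, 601 (1995). A rigorous Stefan limit in cylindrical geometry is given by L. Bronsard and B. Stoth, Ann. Inst. H. Poincaré C **15**, 371 (1998).

[16] S. J. Chapman, S. D. Howison, J. B. McLeod, and J. R. Ockendon, Proc. Roy. Soc. Edinburgh A **119**, 117 (1991).
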